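# A sharp embedding theorem for partial inverse property loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vodička and Zlatoš proved that every finite partial inverse property (IP) loop embeds in a finite IP loop. Their construction gives an exponential bound on the order. We prove that a partial IP loop of order $n$ embeds in an IP loop of every order $m\ge 2n$, subject only to the necessary condition that $m$ be even when an involution is present. The bound $2n$ is best possible. We also prove the finite embeddability property for power-associative IP loops. In particular, every group is locally embeddable into finite power-associative IP loops.

## 1. Introduction

A *partial IP loop* is a set $P$ with an element $1$, a map $x\mapsto\bar x$ satisfying $\bar{\bar x}=x$, and a partial product such that
$$1x=x1=x,\qquad x\bar x=1,\qquad xy=z\ \Longrightarrow\ \bar xz=y\ \text{ and }\ z\bar y=x .$$
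Each equation includes the assertion that its product is defined. This is equivalent to the definition in [11]. If all products are defined, $P$ is an *IP loop*.

The *order* of $P$ is $|P|$. An *involution* is an element $x\neq1$ with $\bar x=x$. An *embedding* is an injection that preserves all defined products. Any subset of a loop is given the products whose values lie in that subset. A class of loops has the *finite embeddability property* (FEP) if every finite subset of a member embeds in a finite member. A group is *locally embeddable* into a class if each of its finite subsets embeds in a member of the class.

### Previous results

Evans [4] proved that a partial Latin square of order $n$ embeds in a Latin square of every order $m\ge2n$. Ziman [12] proved the FEP for loops with antiautomorphic inverses.

Vodička and Zlatoš [11] proved the FEP for IP loops and deduced that every group is locally embeddable into finite IP loops. They state no bound on the order. Their construction first leaves $O(n^4)$ undefined products and then removes them a few at a time, repeatedly tripling the order. This gives the bound $2^{O(n^4)}$. I know of no better bound in the literature for general partial IP loops.

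A sharp result is known when every non-identity element is an involution, which is the case of partial Steiner triple systems. Here finite embeddability is due to Treash [10]. Bryant and Horsley [2] proved Lindner's conjecture, which gives an embedding in a Steiner loop of every order $m\ge 2n$ with $m\equiv2,4\pmod 6$.

In the negative direction, Ghumashyan and Guričan [5] showed that some groups are not locally embeddable into finite Moufang loops.

### New results

**Theorem 1.** *Let $P$ be a partial IP loop of order $n$, and let $m\ge2n$. Then $P$ embeds in an IP loop of order $m$ if and only if $m$ is even or $P$ has no involution. In particular, $P$ always embeds in an IP loop of order $2n$.*

**Theorem 2.**

1. *An IP loop of order $n$ embeds in no IP loop of order $m$ with $n<m<2n$.*
2. *For every $n\ge14$ there is a partial IP loop of order $n$ that embeds in no IP loop of order less than $2n$.*

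A finite IP loop has an involution exactly when its order is even. Hence an IP loop of order $n$ is a proper subloop of some IP loop of order $m$ if and only if $m\ge2n$ and $m$ is even whenever $n$ is even.

Theorem 1 also shows that every inverse-closed $n$-element subset of a group that contains $1$ embeds in an IP loop of order $2n$. For subsets of groups this is optimal to within $2$. Indeed, by Theorem 2(1), the subset $(\mathbb Z_{n-1}\times\{0\})\cup\{(0,1)\}$ of $\mathbb Z_{n-1}\times\mathbb Z_2$ needs order at least $2n-2$.

Our last result narrows the class of finite loops needed in [11]. A loop is *power-associative* if every element generates a group.

**Theorem 3.** *The class of power-associative IP loops has the FEP. Hence every group is locally embeddable into finite power-associative IP loops.*

One cannot require that every *two* elements generate a group (compare [5]). A two-generated group locally embeddable into such finite loops is locally embeddable into finite groups, and the Baumslag–Solitar group $BS(2,3)$ is not.

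### Method

We adjoin elements a few at a time, in the tradition of Ryser [8], Cruse [3] and Hilton [6]. We use Euler orientations as in Petersen's 2-factor theorem [7], and flow rounding as in Baranyai's theorem [1]. The new ingredient is a parity invariant of an auxiliary regular multigraph. It allows us to adjoin a pair of mutually inverse elements, and it can be preserved when we do so.

Beyond elementary graph theory, we need only the integrality of flows [9]: *in a network with integer lower and upper bounds on the arcs, every feasible flow is a convex combination of integral feasible flows.*

## 2. Blocks, gaps and states

Let $Q$ be a finite partial IP loop and put $X=X(Q)=Q\setminus\{1\}$. For $x,y,z\in X$, the six relations
$$xy=\bar z,\quad yz=\bar x,\quad zx=\bar y,\quad \bar y\bar x=z,\quad \bar z\bar y=x,\quad \bar x\bar z=y$$
are equivalent by the axioms (see [11, Lemma 1]). This set of relations is closed under the implications in the axioms. We call it the *block* $[x,y,z]$.

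For distinct $u,v\in X$, the products $u\bar v$ and $v\bar u$ are both defined or both undefined. The *gap graph* $\Gamma(Q)$ is the simple graph on $X$ in which $\{u,v\}$ is an edge when they are undefined. Thus $Q$ is an IP loop exactly when $\Gamma(Q)$ has no edges.

We say that
$$[x,y,z]\quad\text{covers}\quad \{x,\bar y\},\ \{y,\bar z\},\ \{z,\bar x\}.$$
A block can be added to $Q$ if it covers three distinct gap edges. The block $[x,x,x]$ can be added if $\{x,\bar x\}$ is a gap edge. In either case the result is a partial IP loop, and exactly the covered edges disappear from the gap graph.

When we adjoin new elements, initially only their products with $1$ and with their own inverses are defined.

The degree $d(x)$ of $x$ in $\Gamma(Q)$ is the number of $y\in Q$ for which $xy$ is undefined. Left multiplications by $x$ and by $\bar x$ are mutually inverse partial bijections of $Q$. They have no fixed points, since $xy=y$ implies $x=y\bar y=1$. Therefore
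$$d(x)=d(\bar x),\qquad\text{and}\qquad d(x)\equiv|Q|\pmod 2\ \text{ if $x$ is an involution.}\tag{1}$$
In particular, an IP loop containing an involution has even order. This is the necessity in Theorem 1.

**Definition.** A *state* is a pair $(Q,N)$, where $N\ge0$ is an integer, such that

- $d(x)\le N$ for all $x\in X$, and
- $|Q|+N$ is even if $Q$ has an involution.

The state is *completable* if $Q$ embeds in an IP loop of order $|Q|+N$. Every state with $N=0$ is completable.

For a state, put $s(x)=N-d(x)$. By (1), $s(x)=s(\bar x)$, and $s(x)$ is even for involutions. Form the multigraph $G(Q,N)$ by adding the following *spare edges* to $\Gamma(Q)$:

- $s(x)$ edges between $x$ and $\bar x$, for each pair $\{x,\bar x\}$ with $x\ne\bar x$;
- $s(x)/2$ self-loops at each involution $x$.

Then $G(Q,N)$ is $N$-regular. It is the only $N$-regular multigraph obtained from $\Gamma(Q)$ by adding edges that join elements to their inverses. Its number of spare edges is
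$$\sigma=\sigma(Q,N)=\tfrac12N|X|-|E(\Gamma(Q))|.\tag{2}$$

A component of $G(Q,N)$ is *odd* if it contains an odd number of spare edges. A state is *good* if $N$ is even and $G(Q,N)$ has at most one odd component.

## 3. Adjoining an inverse pair

**Lemma 4.** *Let $(Q,N)$ be a good state with $N=2h\ge2$. Write $\sigma=2\tau+\varepsilon$ with $\varepsilon\in\{0,1\}$. If $h=1$, assume $\tau=0$. Let $q$ be either $\lfloor2\tau/h\rfloor$ or $\lceil2\tau/h\rceil$, and assume that*
$$k:=N-2-q\ge0 .$$
*Then $Q$ has an extension $Q'=Q\cup\{b,\bar b\}$ by two new elements such that $(Q',N-2)$ is a good state. Its number $\sigma'$ of spare edges satisfies one of the following:*

- **(a)** *$\varepsilon=1$ and $\sigma'=2\tau-2q+k$;*
- **(b)** *$\sigma'=\sigma-2q+2\lfloor k/2\rfloor$, and $bb=\bar b$ if $k$ is even.*

*Moreover, if $k=0$, then $b$ and $\bar b$ have degree $N-2$ in $\Gamma(Q')$, and all their neighbours are elements $x\in X(Q)$ with $s(x)>0$ in the state $(Q,N)$.*

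**Proof.** *Step 1: an orientation.* Since the state is good, $G(Q,N)$ has exactly $\varepsilon$ odd components. If $\varepsilon=1$, choose a spare edge $f$ in the odd component. If $\varepsilon=0$, there is no edge $f$, and statements such as "$f\notin F$" below are regarded as true.

Subdivide each of the other $2\tau$ spare edges by a new vertex, called a *midpoint*. Call the resulting multigraph $H$. All its degrees are even, and each component has an even number of midpoints.

Take an Euler tour of each component. If the component has no midpoints, orient it along the tour. Otherwise the midpoints cut the tour into an even number of trails, which we orient alternately forwards and backwards.

Every $x\in X$ now has indegree and outdegree $h$. Every midpoint is either a *source*, with two outgoing arcs, or a *sink*, with two incoming arcs. There are $\tau$ of each.

*Step 2: paths and cycles.* Consider nonnegative weights on the arcs of $H$ subject to these constraints:

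- each $x\in X$ has incoming weight $1$ and outgoing weight $1$;
- the total weight at each midpoint is at most $1$;
- the total weight at all sources lies between $\lfloor2\tau/h\rfloor$ and $\lceil2\tau/h\rceil$.

These are network flow constraints with integer bounds. To see this, split each $x\in X$ into a tail copy and a head copy, which makes the digraph bipartite, and feed all the sources through one common arc.

The constant weight $1/h$ is feasible, because $h\ge2$ whenever midpoints exist. Its total weight at the sources is $2\tau/h$. It is a convex combination of integral solutions, so each rounding of $2\tau/h$ is attained by an integral solution.

Choose an integral solution $F$ that uses exactly $q$ sources. Then:

> $(*)$ $F$ is a vertex-disjoint union of directed cycles and $q$ directed paths. It contains every vertex of $X$, and the midpoints it contains are exactly the ends of its paths.

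Cycles of length one or two are allowed.

*Step 3: the extension.* This step uses only $(*)$. Adjoin new elements $b\neq\bar b$. For each arc $u\to v$ of $F$ with $u,v\in X$, add one block:

- If the arc is a gap edge, add $[u,\bar v,b]$. It covers $\{u,v\}$, $\{\bar u,b\}$ and $\{\bar v,\bar b\}$.
- If the arc is $f$, so that $v=\bar u$, add $[u,b,b]$. It covers $\{b,\bar b\}$, $\{\bar u,b\}$ and $\{\bar v,\bar b\}$.

If $f\notin F$ and $k$ is even, also add $[b,b,b]$.

Each vertex of $X$ has one incoming and one outgoing arc in $F$, so no edge is covered twice. We obtain a partial IP loop $Q'$. Its gap edges are:

- the edges of $\Gamma(Q)$ outside $F$;
- $\{\bar u,b\}$, for each $u\in X$ whose outgoing arc in $F$ ends at a midpoint;
- $\{\bar v,\bar b\}$, for each $v\in X$ whose incoming arc in $F$ starts at a midpoint;
- $\{b,\bar b\}$, if $f\notin F$ and $k$ is odd.

Construct a multigraph $G'$ on $X\cup\{b,\bar b\}$ from $H$ as follows. Delete the edges of $F$. Identify the $q$ terminal vertices of its paths with $b$, and the $q$ initial vertices with $\bar b$. Suppress the remaining midpoints. Finally, add $k$ edges between $b$ and $\bar b$. Since $q+k=N-2$, the multigraph $G'$ is $(N-2)$-regular.

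If one edge at a midpoint leads to $u$, the other leads to $\bar u$. Comparing with the list above, we see that $G'$ consists of $\Gamma(Q')$ together with edges joining elements to their inverses. No involution has been added, and $|Q'|+N-2=|Q|+N$. Hence $(Q',N-2)$ is a state, and $G'=G(Q',N-2)$.

Exactly $2q$ of the subdivided spare edges have been lost. If $f\in F$, then $f$ is also lost and there are $k$ new spare edges, which gives (a). If $f\notin F$, there are $2\lfloor k/2\rfloor$ new spare edges, which gives (b). The assertion about $k=0$ follows from the list of gap edges.

*Step 4: the new state can be made good.* If $N=2$, then $G'$ has no edges and there is nothing to prove. Let $N\ge4$.

We first arrange that $b$ and $\bar b$ lie in the same component of $G'$. Suppose they do not. Then $k=0$, so $q=N-2>0$. Reverse one path of $F$, which preserves $(*)$, and repeat Step 3. In $G'$ this replaces two edges $\{x,b\},\{y,\bar b\}$ by $\{x,\bar b\},\{y,b\}$. A multigraph with all degrees even has no bridges. So each of the two components stays connected when its old edge is removed, and the new edges join the two components.

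Now let $K$ be a component of $G'$ containing none of $b,\bar b,f$. With its midpoints restored, $K$ is a component of $H-E(F)$ containing no end of a path of $F$. Give it the orientation of Step 1. The possible reversal did not change the set $E(F)$, so each vertex of $K$ in $X$ has indegree and outdegree $h-1$. Therefore $K$ has equally many sources and sinks, and hence an even number of spare edges.

Thus only the component of $b$, and the component of $f$ if $f$ survives, can be odd. If $f$ does not exist or $f\in F$, we are done. Otherwise $\sigma$ is odd and (b) holds, so $\sigma'$ is odd. The number of odd components is then odd and at most two, so it is one. ∎

## 4. Two completion criteria

The first criterion applies when there are not too many spare edges.

**Proposition 5.** *Let $(Q,N)$ be a good state with $N\ge2$ and*
$$\sigma\le\tfrac12N(N-2)+1 .$$
*If $N=4$, assume also that $\sigma\ge2$. Then the state is completable.*

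**Proof.** We use induction on $h=N/2$, with the notation of Lemma 4. If $h=1$, then $\tau=0$, and Lemma 4 with $q=k=0$ gives a state $(Q',0)$.

Let $h\ge2$. Since $h(N-2)$ is even, the hypothesis gives $2\tau\le h(N-2)$. Take $q=\lceil2\tau/h\rceil$. Then $q\le N-2$ and $q\le\tau$. Apply Lemma 4. We check that $(Q',N-2)$ satisfies the hypotheses of the proposition.

If $h=2$, then $q=\tau\in\{1,2\}$ and $k\in\{0,1\}$. So $\sigma'=k$ in case (a), and $\sigma'=\varepsilon$ in case (b). In both cases $\sigma'\le1$, as required.

If $h\ge3$, then $2\tau\le hq$ gives
$$\sigma'\le2\tau+1-2q+k\le(h-3)q+N-1\le(h-2)(N-2)+1=\tfrac12(N-2)(N-4)+1 .$$

When $h=3$ we must also show that $\sigma'\ge2$. In both cases of the lemma,
$$\sigma'\ge2(\tau-q)+2\lfloor k/2\rfloor .$$
If $q\le2$, then $k=4-q\ge2$. If $q\ge3$, then $2\tau>3(q-1)\ge2q$, so $\tau>q$. Either way $\sigma'\ge2$. ∎

The extremal order $m=2n$ needs a second criterion. Call a state $(Q,N)$ *tight* if $X$ is the disjoint union of inverse-closed sets $A$ and $C$ such that

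- no gap edge lies inside $C$;
- $d(x)=N$ for all $x\in C$;
- $|A|=|C|+N-1$.

Let $e$ be the number of gap edges inside $A$. There are $e+N|C|$ gap edges in total, so (2) gives
$$\sigma=\binom N2-e.\tag{3}$$

**Lemma 6.** *A tight state with $e=0$ is completable, with all new elements being involutions. Here $N$ may have either parity.*

**Proof.** We use induction on $N$. The case $N=0$ is trivial, so let $N\ge1$. The graph $\Gamma(Q)$ is bipartite with sides $A$ and $C$.

Give every edge weight $1/N$. Each vertex of $C$ has total weight $1$, and each $x\in A$ has total weight $1-s(x)/N$. For an inverse class $O=\{x,\bar x\}\subseteq A$, of size one or two, the total weight on $O$ is at least the integer
$$|O|-\tfrac12|O|s(x).$$
This is clear if $N\ge2$. If $N=1$, it holds because (3) gives $\sigma=0$, so $s(x)=0$.

Apply integrality to the flow from $C$, through $A$, to the inverse classes. We obtain a matching $M$ that covers $C$ and leaves at most $|O|s(x)/2$ vertices of each class $O$ unmatched. Put $\delta(x)=1$ if $x$ is unmatched, and $\delta(x)=0$ otherwise. Then
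$$\delta(x)+\delta(\bar x)\le s(x)\qquad(x\in X).$$

Adjoin an involution $c$. For each $\{u,v\}\in M$, add the block $[u,\bar v,c]$, which covers $\{u,v\}$, $\{\bar u,c\}$ and $\{\bar v,c\}$. The new degree of $x\in X$ is
$$d(x)-(1-\delta(x))+\delta(\bar x)\le N-1,$$
with equality on $C$. The vertex $c$ has $|A|-|C|=N-1$ neighbours, all in $A$. Also $|Q|+N=2(|C|+N)$ is even.

We therefore have a tight state with parameter $N-1$, parts $A$ and $C\cup\{c\}$, and $e=0$. Induction applies. ∎

**Proposition 7.** *Let $(Q,N)$ be a good tight state. If $N=4$, assume that $\sigma\ge2$. Then the state is completable.*

*If moreover $\sigma$ is even and $e<N/2$, the completion can be chosen so that every new element generates a group of order $2$ or $3$.*

**Proof.** We use induction on $h=N/2$. If $e=0$, which includes the case $N=0$, use Lemma 6. If $e\ge h\ge1$, then (3) gives $\sigma\le N(N-2)/2$, and Proposition 5 applies.

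Suppose that $1\le e<h$. By (3),
$$h(N-2)<\sigma<h(N-1),$$
so $\lfloor2\tau/h\rfloor=N-2$. Apply Lemma 4 with $q=N-2$ and $k=0$.

The vertices $b,\bar b$ have degree $N-2$. All their neighbours lie in $A$, because $s$ vanishes on $C$. Each vertex of $C$ meets only gap edges in $G(Q,N)$, so it loses exactly two gap edges in the construction, and it gains none. Hence the good state $(Q',N-2)$ is tight, with parts $A$ and $C\cup\{b,\bar b\}$.

It has $e'\le e$ gap edges inside $A$. If $N-2=4$, then $e'\le2$, so $\sigma'\ge4$ by (3). Induction now gives a completion.

If $\sigma$ is even, case (b) of Lemma 4 holds. Then $bb=\bar b$, so $\{1,b,\bar b\}$ is a group. Moreover $\sigma'=\sigma-2(N-2)$ is even, and (3) gives $e'=e-1<h-1$. The last assertion therefore follows by the same induction. ∎

The following construction produces good tight states.

**Lemma 8.** *Let $P$ be a partial IP loop of even order $n$. Suppose that $\Gamma(P)$ has $g\ge1$ edges and maximum degree at most $n-4$. Then $P$ has an extension $Q$ by two involutions such that $(Q,n-2)$ is a good tight state with $e=g$.*

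**Proof.** Choose a non-isolated vertex $x$ of $\Gamma(P)$. Adjoin involutions $c,c'$ and add the block $[x,c,c']$. It covers $\{x,c\}$, $\{c,c'\}$ and $\{c',\bar x\}$.

Now $c$ and $c'$ are non-adjacent and have degree $n-2$, and all other degrees are at most $n-2$. So we have a tight state with $A=X(P)$, $C=\{c,c'\}$ and $e=g$.

Since $n\ge6$, the set $A\setminus\{x,\bar x\}$ is nonempty. Each of its vertices is adjacent to both $c$ and $c'$. If $x\ne\bar x$, then $x$ is adjacent to $c'$ and $\bar x$ is adjacent to $c$. If $x=\bar x$, then $x$ has a neighbour in $A\setminus\{x\}$. Thus $\Gamma(Q)$ is connected, and the state is good. ∎

## 5. Proof of Theorem 1

Necessity was proved after (1). For sufficiency, if $n=1$ use a cyclic group. Assume $n\ge2$, and put $N=m-n\ge n$.

Add blocks to $P$, without adding elements, until no more can be added. This does not change which elements are involutions. Afterwards no pair $\{x,\bar x\}$ is a gap edge, since otherwise $[x,x,x]$ could be added. Let $g=|E(\Gamma(P))|$. All degrees are at most $n-2$, so $(P,N)$ is a state.

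### Case 1: $N$ is odd

If $n$ were even, $P$ would have an involution, so $m$ and $N$ would be even. Hence $n$ is odd and $m$ is even.

Adjoin one involution $c$, with no new blocks, to obtain $Q$. Put $M=N-1\ge n-1$. Then $(Q,M)$ is a state. It is good because $c$ is adjacent to every other vertex. By (2),
$$2\sigma(Q,M)=nM-2(n-1)-2g .$$

If $N=n$, the state is tight, with $A=X(P)$ and $C=\{c\}$. If $N>n$, then $M\ge n$, so
$$2\sigma\le n(M-2)+2\le M(M-2)+2.$$
Thus Proposition 7 or Proposition 5 applies, provided that $\sigma\ge2$ when $M=4$.

If $M=4$, then $n\in\{3,5\}$ and $\sigma=n+1-g$. For $n=3$ we have $g\le1$, which suffices. For $n=5$ we need $g\le4$.

Suppose instead that at most one of the six pairs in $X(P)$ is a non-edge. Then there is at most one pair $\{x,\bar x\}$ with $x\neq\bar x$.

- If there is one, the other two elements $u,v$ are involutions, and $[x,u,v]$ can be added.
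- If there is none, $\Gamma(P)$ contains a triangle of involutions $u,v,w$, and $[u,v,w]$ can be added.

Both alternatives contradict the maximality of $P$.

### Case 2: $N$ is even and $G(P,N)$ is connected

The state $(P,N)$ is good. If $N=n$, it is tight with $C=\varnothing$. If $N>n$, then $2\sigma\le(n-1)N\le N(N-2)$.

If $N=4$, then $2\le n\le4$ and $s(x)\ge6-n$ for every $x$. Hence $2\sigma\ge(n-1)(6-n)\ge4$.

So Proposition 7 or Proposition 5 applies.

### Case 3: $N$ is even and $G(P,N)$ is disconnected

We claim that
$$d(x)\le n-4\qquad\text{for all }x\in X(P).\tag{4}$$
Since $s(x)\ge2$, the vertices $x$ and $\bar x$ lie in the same component of $G(P,N)$. Choose $y$ in another component. In $\Gamma(P)$, the vertex $x$ is adjacent to none of $x,\bar x,y$. This proves (4) if $x\neq\bar x$. If $x=\bar x$, it gives $d(x)\le n-3$, and (4) follows from the parity statement in (1). In particular, $n\ge4$.

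*Suppose that $N>n$.* Put $M=N-2$, so that $M\ge\max(4,n-1)$. Adjoin $b\neq\bar b$ and the block $[b,b,b]$ to obtain $Q$. The new vertices have degree $n-1$, and the old vertices have degree at most $n-2$. The graph $\Gamma(Q)$ is connected. Thus $(Q,M)$ is a good state, and
$$\begin{aligned}2\sigma(Q,M)&=(n+1)M-4(n-1)-2g\\&=M(M-2)-(M-4)(M-n+1)-2g\ \le\ M(M-2).\end{aligned}$$
If $M=4$, then $n\le5$, so (4) gives $g\le2$ and $\sigma=4-g\ge2$. Proposition 5 applies.

*Suppose that $N=n$.* If $g=0$, apply Lemma 6 to $(P,n)$ with $C=\varnothing$. Otherwise Lemma 8 gives a good tight state $(Q,n-2)$ with $e=g$.

If $n-2=4$, then $\Gamma(P)$ is a disconnected graph on five vertices with maximum degree at most $2$. The only $2$-regular simple graph on five vertices is connected. So $g\le4$ and $\sigma(Q,4)=6-g\ge2$. Proposition 7 applies.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

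Let $P$ have order $n$ and $g$ gap edges. Suppose that it is contained in an IP loop $L$ of order $n+N$. Consider the $nN$ pairs $(x,w)\in P\times(L\setminus P)$.

At most $N^2$ of them have $xw\notin P$, since $w$ and $xw$ determine $x$. If instead $xw=y\in P$, then $\bar xy=w$, so $\bar xy$ is one of the $2g$ products undefined in $P$. The pair $(\bar x,y)$ determines $(x,w)$. Hence $nN\le N^2+2g$. In particular,
$$0<N<n\quad\Longrightarrow\quad 2g\ge N(n-N)\ge n-1.\tag{5}$$
Taking $g=0$ proves part 1.

For part 2, let $n\ge14$. Start with the subset $\mathbb Z_n\setminus\{1,-1\}$ of the additive group $\mathbb Z_n$, whose identity is $0$. Its gap graph is the path $2,3,\dots,n-2$. Adjoin two involutions $c,c'$, so that the order is again $n$.

Colour the edge $\{2,3\}$ with $c$, and leave $\{3,4\}$ uncoloured. Colour $\{4,5\},\{5,6\},\dots,\{n-3,n-2\}$ alternately with $c'$ and $c$, starting with $c'$. For each edge $\{u,v\}$ of colour $t$, add the block $[u,-v,t]$. It covers $\{u,v\}$, $\{-u,t\}$ and $\{-v,t\}$. The colouring is proper, so no edge is covered twice.

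Let $z$ be the colour missing at the vertex $n-2$. The resulting partial IP loop $P$ has exactly six gap edges:
$$\{3,4\},\quad\{c,c'\},\quad\{-2,c'\},\quad\{-3,c'\},\quad\{-4,c\},\quad\{2,z\}.$$
Since $12<n-1$, (5) excludes every order strictly between $n$ and $2n$.

A completion of order $n$ would contain a new block $[3,-4,w]$. Then $\{w,-3\}$ and $\{-4,\bar w\}$ would both be gap edges of $P$. The first forces $w=c'$ and the second forces $w=c$, a contradiction. ∎

## 7. Proof of Theorem 3

We first control the orders of the new elements. The next lemma can also be extracted from the construction in [11]. We give a short independent proof.

**Lemma 9.** *Every finite partial IP loop $P$ embeds in a finite IP loop in which each element outside $P$ generates a group of order $2$ or $3$.*

**Proof.** After adjoining an involution if necessary, we may assume that the order is even.

A partial IP loop $R$ of even order $r$ can be doubled without changing its set of gap edges, as follows. Adjoin a set $B$ of $r$ involutions. Decompose the complete graph on $B$ into perfect matchings $F_x$, indexed by the $r-1$ elements $x\in X(R)$.

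- For each involution $x$, add $[x,u,v]$ for every edge $\{u,v\}$ of $F_x$.
- For each pair $\{x,\bar x\}$ with $x\neq\bar x$, choose a representative $x$ and orient the cycles of $F_x\cup F_{\bar x}$. Add $[x,u,v]$ for every arc $u\to v$.

These blocks cover exactly the edges meeting $B$, each once.

Double repeatedly. If the number of gap edges is even, then finally delete one of the new blocks, which increases that number by three. After enough doublings we obtain an extension of order $r\equiv0\pmod4$ with an odd number $g$ of gap edges, where $r>2g+4$. All elements added so far are involutions.

Lemma 8 now gives a good tight state with $N=r-2\equiv2\pmod4$ and $e=g<N/2$. Both $\binom N2$ and $g$ are odd, so $\sigma$ is even by (3). The last assertion of Proposition 7 finishes the proof. ∎

**Proof of Theorem 3.** Let $L$ be a power-associative IP loop, and let $S\subseteq L$ be finite. We may assume that $S$ contains $1$ and is closed under inverses.

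By Lemma 9, it suffices to embed $S$ in a finite partial IP loop $P$ that is a union of cyclic groups, each with its full multiplication table. We construct $P$ as a quotient of
$$U=\bigcup_{x\in S}\langle x\rangle .$$

*The quotient.* On the elements of $S$ of infinite order, the relation $\langle x\rangle\cap\langle y\rangle\ne\{1\}$ is an equivalence relation. This is because any two nontrivial subgroups of an infinite cyclic group meet nontrivially. For such an element $x$, let $Z_x$ be the intersection of the groups $\langle y\rangle$ over all $y$ in its class. This is an infinite cyclic group.

For a positive integer $p$, put $K_x=\{z^p:z\in Z_x\}$. For $x\in S$ of finite order, put $K_x=\{1\}$. Let $K=\bigcup_{x\in S}K_x$. A fixed element other than $1$ lies in $K$ for only finitely many $p$. We may therefore choose $p$ so that
$$K\cap\{st:s,t\in S\}=\{1\}.\tag{6}$$

If $\langle x\rangle\cap\langle y\rangle\neq\{1\}$, then $K_x=K_y$. Hence $K\cap\langle x\rangle=K_x$, and the following map on $U$ is well defined:
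$$\pi(u)=\begin{cases}1,&u\in K,\\ \text{the coset }uK_x,&u\in\langle x\rangle\setminus K,\ x\in S.\end{cases}$$

Let $P=\pi(U)$. The fibres of $\pi$ on $\langle x\rangle$ are the cosets of $K_x$, so $P$ is finite. By (6), $\pi$ is injective on $S$. The definition also gives
$$u\in\langle x\rangle,\quad\pi(u')=\pi(u)\ne1\quad\Longrightarrow\quad u'\in\langle x\rangle.\tag{7}$$

*The operations.* Put $\overline{\pi(u)}=\pi(\bar u)$, which is well defined. Call a pair $(u,v)$ *permitted* if

1. $u,v\in\langle x\rangle$ for some $x\in S$, or
2. $u,v,uv\in S$.

For permitted pairs, define $\pi(u)\pi(v)=\pi(uv)$. We check that this is consistent.

If $\pi(u)=1$, then $\pi(uv)=\pi(v)$. For pairs of type 1 this holds because $u\in K_x$, and for pairs of type 2 because $u=1$. The case $\pi(v)=1$ is symmetric.

Now let $(u,v)$ and $(u',v')$ be permitted, with $\pi(u)=\pi(u')\neq1$ and $\pi(v)=\pi(v')\neq1$. If both pairs have type 2, they are equal. Otherwise we may assume that $u,v\in\langle x\rangle$. By (7), also $u',v'\in\langle x\rangle$. Computing in $\langle x\rangle/K_x$ gives $\pi(uv)=\pi(u'v')$.

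The pairs $(1,u)$, $(u,1)$ and $(u,\bar u)$ are permitted for every $u\in U$. If $(u,v)$ is permitted, then so are $(\bar u,uv)$ and $(uv,\bar v)$. Thus $P$ is a partial IP loop, and $\pi$ embeds $S$ in $P$. Finally, $P$ is the union of the finite cyclic groups $\pi(\langle x\rangle)\cong\langle x\rangle/K_x$, as required. ∎
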